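\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reff}{\mathcal{R}_{\mathrm{eff}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp recurrence criteria for planar inhomogeneous long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent B\"aumler, L\"uchtrath and M\"onch proved that a stationary random
geometric graph in the plane is recurrent if it mixes polynomially, its long
edges are polynomially rare, and its degree measure has finite intensity. We
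determine how far each hypothesis can be relaxed. The degree assumption can be
dropped. The long-edge probabilities need only be summable over dyadic scales,
and no weaker monotone bound suffices. Correlations at distance $r$ need only
be bounded by $c/\log r$ for a small universal $c$, whereas a bound $C/\log r$
with large $C$ allows transience. All three improvements follow from one series
criterion, which is optimal up to the value of a constant. For the square
lattice with a Poisson process of wheels attached, we also find the constant:
if wheels of radius $r$ have intensity $\lambda\,dr/(r^3\log r)$, then the
graph is recurrent if and only if
\[
  \lambda\le\frac1{2\pi}.
\]
\end{abstract}

\section{Introduction}

Whether a random graph in the plane shares the recurrence of $\Z^2$ depends on
how many shortcuts it has and on how they are arranged. For independent edges
with $\P(x\sim y)\approx|x-y|^{-s}$, Berger \cite{Berger02} located the
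transition at $s=4$. In inhomogeneous models, such as the weight-dependent
random connection model (WDRCM), long edges gather at a few powerful vertices.
Recurrence was proved for parts of the phase diagram in \cite{GHMM,Baeumler},
and transience in \cite{GHMM,Moench}. Recently, B\"aumler, L\"uchtrath and
M\"onch \cite{BLM} obtained a model-free criterion from the chemical-distance
bound of L\"uchtrath \cite{Luechtrath}. It requires polynomial mixing,
polynomial decay of the probability of long edges, and finite degree intensity.
On the line, their corresponding result needs much less: summable long-edge
probabilities suffice, with no rate of mixing and no moment of the degrees.

In this paper, we find what is needed in the plane. As on the line, summability
of the long-edge probabilities is enough and the degrees need only be finite.
In contrast to the line, a rate of mixing is indispensable, and the critical
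rate is $1/\log r$. The reason for this rate is that a defect of size $2^j$
which occurs with probability $\eps_j$ can multiply the large-scale
conductivity by a factor $1+O(\eps_j)$. The defect may be one long edge or a
correlated arrangement of short ones. The resistance of the $k$-th dyadic
annulus can therefore drop to $\exp(-O(\sum_{j\le k}\eps_j))$. We show that it
typically drops no further.

Our proof does not use graph distances. We compose Lipschitz maps of the plane,
one for each scale, which contract the defects of that scale to points, and we
use the composition to build test functions for the Dirichlet principle. The
recursion in which a bad box is caused by a long edge or by two distant bad
sub-boxes is standard; see \cite{Berger04,Gouere,Luechtrath}. Removing isolated
islands of defects scale by scale is an idea going back to G\'acs; see
\cite{DRS}. The main difficulty here is that, with such slow mixing, the
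defects of different scales may pile up in the same place. We overcome it by
treating an excess of accumulated energy as one more kind of defect, whose
probability is controlled by a variance recursion.

For the Poisson wheel graph we run the argument with optimal maps and
complement it by a matching flow. The resulting criterion is the one suggested
by Bruggeman's differential effective medium formula \cite{Bruggeman}, which is
known to be realised by composites with infinitely separated scales
\cite{Avellaneda}. In our model the scales are not separated and the inclusions
overlap. The building blocks are the coated discs of Hashin and Shtrikman
\cite{HS} and the planar duality between conducting and insulating inclusions
\cite{Keller}.

\section{Main Results}

A random geometric graph $G=(V,E)$ has vertex set $V\subset\R^2$ and unit
conductances. It is \emph{locally finite} if almost surely all degrees are
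finite and bounded sets contain finitely many vertices. It is \emph{stationary}
if its law is invariant under translations by $\Z^2$. We call $G$
\emph{recurrent} if all its components are finite or recurrent. Its
\emph{degree intensity} is $\E\sum_{v\in V\cap[0,1)^2}\deg(v)$.

Write $B(x,r)$ for a closed disc, $Q_m(z)=z+[-m/2,m/2)^2$ and $Q_m=Q_m(0)$. Let
$G[Q]$ be the geometric graph induced on $V\cap Q$, and let $L(m,n)$ be the
event that $G[Q_m]$ has an edge longer than $n$. For $m,n\in\N$, put
\begin{align*}
  \phi(m)&\coloneqq\sup\big\{\Cov(\1_A,\1_{A+z}):
     A\in\sigma(G[Q_m]),\ z\in\Z^2,\ |z|>2m\big\},\\
  p(n)&\coloneqq\P(L(4n,n)),\\
  \ell(n)&\coloneqq\P(\text{an edge longer than $n$ has an endpoint in }Q_n),
\end{align*}
where $A+z$ is the translated event. An edge with length in $(n,2n]$ lies in
$Q_{4n}(z)$ for some $z\in n\Z^2$. Hence, for stationary $G$ and any square $Q$
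of side $m\ge n$,
\begin{equation}\label{eq:cover}
  \P\big(\text{an edge with length in $(n,2n]$ has an endpoint in }Q\big)
  \le C(m/n)^2p(n).
\end{equation}
In particular, $\ell(2^k)\le C\sum_{j\ge k}p(2^j)$.

The planar theorem of \cite{BLM} assumes ergodicity, finite degree intensity,
and the properties $\mathrm{PM}_\xi$ and $\mathrm{PL}_\mu$ with $\xi<0$ and
$\mu<-2$. The first says that the above covariances are $O(m^\xi)$ for every
family of box events indexed by $m$. Applied to events that nearly attain the
supremum, it gives $\phi(m)=O(m^\xi)$. The second says that
$\P(L(m,n))\le Cm^2n^\mu$ for large $n$, so that $p(n)=O(n^{2+\mu})$.

\paragraph{The recurrence criterion.}
Our main result replaces these hypotheses by a series test.

\begin{theorem}[Recurrence in dimension two]\label{thm:main}
There is a universal constant $K<\infty$ with the following property. Let $G$
be stationary and locally finite, and put
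$\eps_j\coloneqq p(2^j)+\phi(2^j)$. Suppose that $\eps_j\to0$, that
$\limsup_j\ell(2^j)<1$, and that
\begin{equation}\label{eq:criterion}
  \sum_{k\ge1}\exp\Big(-K\sum_{j=1}^k\eps_j\Big)=\infty.
\end{equation}
Then $G$ is almost surely recurrent. If $\sum_j\eps_j<\infty$, then there is
moreover a $c_G>0$ such that almost surely, for all $v\in V$,
\[
  \liminf_{m\to\infty}\frac{\Reff(v,V\setminus Q_m)}{\log m}\ge c_G.
\]
\end{theorem}

The next corollary contains the planar theorem of \cite{BLM}.

\begin{corollary}[Summable long edges and logarithmic mixing]\label{cor:summable}
There is a universal $c_0>0$ such that every stationary, locally finite graph
with
\[
  \sum_{j\ge1}p(2^j)<\infty
  \qquad\text{and}\qquad
  \phi(m)\le\frac{c_0}{\log m}\quad\text{for all large }m
\]
is almost surely recurrent.
\end{corollary}

For a WDRCM with any kernel and profile one has $\phi\equiv0$, so only the
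first condition has to be checked. For example, in the Boolean model the points
of a Poisson process carry discs with i.i.d.\ radii distributed as $\varrho$,
and two points are joined if their discs intersect. This graph is locally
finite exactly when $\E\varrho^2<\infty$.

\begin{corollary}[Boolean model]\label{cor:boolean}
If $\E\varrho^2<\infty$, then the planar Boolean model is almost surely
recurrent at every intensity.
\end{corollary}

\paragraph{An exactly solvable model.}
Let $\nu$ be a measure on $[2,\infty)$ such that
\begin{equation}\label{eq:tail}
  \nu([r,\infty))\le\frac{C_\nu}{r^2\log r}\qquad\text{for all }r\ge2,
\end{equation}
and consider a Poisson process of discs $B(x,r)$ with intensity $dx\,\nu(dr)$.
The \emph{wheel graph} consists of the nearest-neighbour lattice $\Z^2$ and,
for each disc, a \emph{hub} at $x$, which is joined by a \emph{spoke} to each
$y\in\Z^2$ with $r-1<|y-x|\le r$. By \eqref{eq:tail},
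$\int_{[s,\infty)}r\,\nu(dr)\le C/(s\log s)$. The wheel graph therefore has
finite degree intensity and satisfies $p(n)+\ell(n)=O(1/\log n)$. Also
$\phi\equiv0$, because $G[Q]$ depends only on the discs centred in $Q$. Let
\[
  \Lambda(r)\coloneqq\pi\int_{[2,r]}s^2\,\nu(ds)
\]
be the mean number of discs of radius at most $r$ that contain a given point.

\begin{theorem}[Exact criterion for the wheel graph]\label{thm:wheel}
The wheel graph is almost surely recurrent if
\begin{equation}\label{eq:wheel}
  \int_2^\infty e^{-2\Lambda(r)}\,\frac{dr}{r}=\infty,
\end{equation}
and almost surely transient otherwise.
\end{theorem}

For $\nu(dr)=\lambda\,dr/(r^3\log r)$ we have
$\Lambda(r)=\pi\lambda\log\log r+O(1)$, so that recurrence holds if and only if
$\lambda\le1/(2\pi)$.

\paragraph{Optimality of the hypotheses.}
The following theorem is a converse to Theorem~\ref{thm:main} and
Corollary~\ref{cor:summable}.

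\begin{theorem}[Sharpness]\label{thm:sharp}
There is a universal $c>0$ such that the following holds for every
non-increasing sequence $(t_j)_{j\ge1}$ in $(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_jt_j=\infty$, then there is a stationary, locally finite graph
with finite degree intensity, $\phi\equiv0$ and $p(2^j)\le t_j$ for all $j$,
which almost surely has a transient component.
\item If $t_j=O(1/j)$ and $\sum_k\exp(-c\sum_{j\le k}t_j)<\infty$, then each of
the following sets of conditions is met by a stationary, locally finite, almost
surely transient graph with $\ell(n)\to0$:
\begin{enumerate}[label=(\roman*)]
\item $p(2^j)\le t_j$ for large $j$, $\phi\equiv0$, and finite degree intensity;
\item $\phi(2^j)\le t_j$ for large $j$, $\mathrm{PL}_{-5/2}$, and finite degree
intensity;
\item $\phi(2^j)\le t_j$ for large $j$, and bounded edge lengths.
\end{enumerate}
\end{enumerate}
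\end{theorem}

Thus a monotone bound $p(2^j)\le t_j$ forces recurrence of all polynomially
mixing graphs if and only if it is summable. Part~(a) also shows that the
condition on $\ell$ cannot be omitted from Theorem~\ref{thm:main}. By part~(b),
the test \eqref{eq:criterion} is optimal up to the constant, separately in $p$
and in $\phi$. In particular, the planar theorem of \cite{BLM} becomes false if
polynomial mixing is weakened to $\phi(2^j)=O(1/j)$. We do not identify the
best value of $K$, which depends on the box shapes used to define $p$ and
$\phi$.

\section{Proofs}

We use two standard facts \cite[Chapter~2]{LP}. By the Dirichlet principle,
$1/\Reff(v,A)$ is at most the energy $\sum_{\{x,y\}\in E}(f(x)-f(y))^2$ of any
$f$ with $f(v)=1$ and $f|_A=0$. A connected graph is transient if and only if
it carries a unit flow of finite energy from a vertex to infinity.

\subsection{Collapsing bad cells}\label{sec:collapse}

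Let $M\ge2^{10}$ be a power of two, let $k_0\in\N$, and put $R_k=M^k$. For
$k\ge k_0$, the \emph{$k$-cells} are the squares $z+[0,R_k)^2$ with
$z\in R_k\Z^2$. Each $(k+1)$-cell consists of $M^2$ $k$-cells, its children.
The distance between two $k$-cells is the sup-norm distance of their centres
divided by $R_k$. For a $k$-cell $Q$, let $Q^+$ be the concentric square of
side $4R_k$.

Suppose that some cells have been declared \emph{bad}. Join two bad $k$-cells
if their distance is at most $64$, and call the resulting components
\emph{clusters}. A cluster is \emph{small} if its diameter is at most $8$. A
cell \emph{inherits} if it has a bad child whose cluster is not small. We
always require that \emph{a cell which inherits is bad}.

If the cluster of a bad cell $Q$ is not small, then it contains two cells at
distance at least $9$ from each other and at most $72$ from $Q$. Moreover,
smallness of the cluster can be decided from the cells within distance $72$ of
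$Q$. In particular:
\begin{equation}\label{eq:pairs}
  \parbox{0.85\textwidth}{if a $(k+1)$-cell inherits, then one of at most
  $CM^2$ fixed pairs of $k$-cells, at distance at least $9$ from each other,
  consists of two bad cells.}
\end{equation}

For each small cluster of $k$-cells, let $x_0$ be the centre of its
lexicographically first cell, and set
\[
  \Phi_k(x_0+z)=x_0+2\,(|z|-16R_k)_+\,\frac z{|z|}
  \qquad\text{for }|z|\le32R_k.
\]
The discs $B(x_0,32R_k)$ are disjoint, and we let $\Phi_k$ be the identity
outside them. The map $\Phi_k$ is $2$-Lipschitz, moves points by at most
$16R_k$, and is constant on each $B(x_0,16R_k)$. Given further maps $\Theta_k$
which move points by at most $R_k$, define
\begin{equation}\label{eq:Psi}
  \Psi_{k_0}=\mathrm{id},\qquad \Psi_{k+1}=\Phi_k\circ\Theta_k\circ\Psi_k.
\end{equation}
Then, for all $x$,
\begin{equation}\label{eq:move}
  |\Psi_k(x)-x|\le17\sum_{k_0\le j<k}R_j\le R_k.
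\end{equation}

\begin{lemma}\label{lem:collapse}
Let $k_0\le k<n$ and $|x-y|\le R_k$. If the $k$-cell of $x$ is bad and its
$n$-cell is not, then $\Psi_n(x)=\Psi_n(y)$.
\end{lemma}

\begin{proof}
Let $j\in[k,n)$ be maximal such that the $j$-cell of $x$ is bad. Its parent
does not inherit, so its cluster is small. The corresponding point $x_0$
satisfies $|x-x_0|\le8.5\sqrt2R_j\le13R_j$. By \eqref{eq:move},
$\Theta_j\circ\Psi_j$ maps both $x$ and $y$ into $B(x_0,16R_j)$. Hence
$\Psi_{j+1}(x)=\Psi_{j+1}(y)$.
\end{proof}

Let $E_n$ be the set of edges with an endpoint in $Q_{8R_n}$. For $b>0$, let
$\mathcal G_n(b)$ be the event that no edge of $E_n$ is longer than $R_n$ and
\[
  \sum_{\{x,y\}\in E_n}|\Psi_n(x)-\Psi_n(y)|^2\le bR_n^2.
\]

\begin{lemma}\label{lem:annuli}
Let $G$ be stationary and locally finite with $\phi(2^j)\to0$. Suppose that
there are numbers $b_n>0$ with $\sum_n1/b_n=\infty$ and
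$\liminf_n\P(\mathcal G_n(b_n))>0$. Then $G$ is almost surely recurrent.
\end{lemma}

\begin{proof}
Write $\mathcal G_n=\mathcal G_n(b_n)$ and
$f_n(x)=1\wedge(3-|\Psi_n(x)|/R_n)_+$. By \eqref{eq:move}, $f_n(x)=1$ for
$|x|\le R_n$ and $f_n(x)=0$ for $|x|\ge4R_n$. On $\mathcal G_n$, the energy of
$f_n$ is at most $b_n$. Furthermore, every edge along which $f_n$ varies lies
in $B(0,5R_n)$, where $f_{n'}=1$ for all $n'>n$. The functions $f_n$ for which
$\mathcal G_n$ occurs therefore vary along disjoint sets of edges. Taking their
convex combination with coefficients proportional to $1/b_n$ gives
\begin{equation}\label{eq:series}
  \Reff(v,V\setminus Q_{8R_{n_2}})\ge\sum_{n=n_1}^{n_2}\frac{\1_{\mathcal G_n}}{b_n}
  \qquad\text{whenever }|v|\le R_{n_1}.
\end{equation}

Let $S=\sum_n\1_{\mathcal G_n}/b_n$ and $\delta=\liminf_n\P(\mathcal G_n)$. For
each $t$ we have $\sum_n\P(\mathcal G_n\cap\{S\le t\})/b_n\le t$. Thus
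$\liminf_n\P(\mathcal G_n\cap\{S\le t\})=0$, and so $\P(S\le t)\le1-\delta$.
Hence $\P(S=\infty)\ge\delta$, and $G$ is recurrent with positive probability.

Finally, any translation-invariant event $A$ can be approximated by events in
$\sigma(G[Q_{2^j}])$. Since $\phi(2^j)\to0$, this gives $\P(A)\le\P(A)^2$.
Recurrence therefore has probability one.
\end{proof}

\subsection{The recurrence criterion}

The coefficient $\phi$ only compares an event with its own translates. The next
lemma turns this into a variance bound for functions.

\begin{lemma}\label{lem:variance}
Let $G$ be stationary and let $f$ be a $[0,1)$-valued function of $G[Q_m]$. Let
$z_1,\dots,z_n\in\Z^2$ be such that each disc $B(z_i,2m)$ contains at most
$\eta n$ of them. Let $\bar f$ be the average of the translates of $f$ by
$z_1,\dots,z_n$. Then, for every $J\in\N$,
\[
  \Var\bar f\le\big((2J+1)\eta+2^{1-J}\big)\E f^2+(2J+1)\phi(m).
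\]
\end{lemma}

\begin{proof}
Write $f=\sum_{i\ge1}2^{-i}\1_{A_i}$ in binary, so that
$\sum_i4^{-i}\P(A_i)\le\E f^2$. Let $g_i\in[0,1]$ be the average of the
translates of $\1_{A_i}$. Then $\Var g_i\le\eta\P(A_i)+\phi(m)$ and
$\Cov(g_i,g_j)\le\P(A_i)$. In
$\Var\bar f=\sum_{i,j}2^{-i-j}\Cov(g_i,g_j)$, the terms with $|i-j|\le J$
contribute at most $(2J+1)\sum_i4^{-i}\Var g_i$, by Cauchy--Schwarz. The other
terms contribute at most
$2\sum_i\sum_{j>i+J}2^{-i-j}\P(A_i)\le2^{1-J}\E f^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Section~\ref{sec:collapse} with $\Theta_k=\mathrm{id}$. The parameters
$M$, $k_0$ and $N\in\N$ will be chosen in this order. Constants $C$ are
universal, and constants $C_M$ depend only on $M$.

\emph{Bad cells and weights.} We define recursively which cells are bad,
together with two weights $\bar w(Q)$ and $w(Q)$. A $k_0$-cell $Q$ has
$\bar w(Q)=1$, and it is bad if more than $N$ edges of length at most $R_{k_0}$
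have an endpoint in it. Once the bad $k$-cells are known, set, for each
$k$-cell $Q$,
\[
  w(Q)=\begin{cases}
    0&\text{if $Q$ is bad},\\
    4\bar w(Q)&\text{if $Q$ is not bad but within distance $34$ of a bad $k$-cell},\\
    \bar w(Q)&\text{otherwise}.
  \end{cases}
\]
For a $k$-cell $Q$ with $k>k_0$, let $\bar w(Q)$ be the average of $w$ over its
children. Put $\sigma_k=\E\bar w(Q)$, with $\sigma_{k_0}=1$. We declare $Q$ bad
if
\begin{enumerate}[label=(B\arabic*)]
\item it inherits, or
\item it contains an endpoint of an edge with length in $(R_{k-1},R_k]$, or
\item $\bar w(Q)>2\sigma_k$.
\end{enumerate}
The definitions for $k$-cells commute with translations by $R_k\Z^2$. By
induction, $\bar w(Q)$ and the badness of $Q$ are determined by $G[Q^+]$, and
$w(Q)$ is determined by the graph induced on the concentric square of side
$128R_k$.

\emph{The recursion.} For a $k$-cell $Q$, put
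\[
  q_k=\P(Q\text{ is bad}),\qquad v_k=\Var\big(\bar w(Q)/\sigma_k\big),\qquad
  u_k=q_k+v_k,\qquad e_k=\sum_{j:\,R_k\le2^j<R_{k+1}}\eps_j.
\]
Let $Z=w(Q)/\sigma_k$ and $\kappa=69^2$. By (B3), $0\le Z\le8$. Moreover,
$Z=\bar w(Q)/\sigma_k$ outside an event of probability at most $\kappa q_k$.
Consequently,
\begin{equation}\label{eq:Z}
  \frac{\sigma_{k+1}}{\sigma_k}=\E Z\le1+8\kappa q_k,
  \qquad \E(Z-1)^2\le v_k+49\kappa q_k\le49\kappa u_k.
\end{equation}
Suppose that $49\kappa u_k\le1/4$. Then $\E Z\ge1/2$, and in particular
$\sigma_{k+1}>0$. It follows that $v_{k+1}$ is at most four times the variance
of the average of $Z$ over the children of a $(k+1)$-cell. Apply
Lemma~\ref{lem:variance} to the positive and negative parts of $(Z-1)/8$, with
$m=128R_k$, $\eta=513^2/M^2$ and $J=M$. This gives
\[
  v_{k+1}\le\frac CM\,u_k+C_Me_k.
\]
Two $k$-cells at distance at least $9$ are both bad with probability at most
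$q_k^2+\phi(4R_k)$. We bound (B1) by \eqref{eq:pairs}, (B2) by
\eqref{eq:cover}, and (B3) by Chebyshev's inequality, and obtain
\[
  q_{k+1}\le C_M(q_k^2+e_k)+v_{k+1}.
\]
Together, these estimates give $u_{k+1}\le(C/M+C_Mu_k)u_k+C_Me_k$.

Now fix $M$ so that $C/M\le1/4$ in the last bound. There are then universal
constants $u_*>0$ and $C_1$ such that
\[
  u_k\le u_*\quad\Longrightarrow\quad u_{k+1}\le\tfrac12u_k+C_1e_k.
\]
Choose $k_0$ with $C_1e_k\le u_*/2$ for all $k\ge k_0$. By local finiteness, we
can next choose $N$ with $u_{k_0}=q_{k_0}\le u_*$. By induction, $u_k\le u_*$
for all $k$. Hence $u_k\to0$ and
$\sum_{k<n}u_k\le2u_*+2C_1\sum_{k<n}e_k$. With $K=16\kappa C_1$,
\eqref{eq:Z} yields
\begin{equation}\label{eq:sigma}
  \sigma_n\le C\exp\Big(K\sum_{j:\,2^j<R_n}\eps_j\Big).
\end{equation}
The terms in \eqref{eq:criterion} are non-increasing, so the series also
diverges along any arithmetic progression. Therefore $\sum_n1/\sigma_n=\infty$.

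\emph{The energy.} Let $n>k_0$. Let $\mathcal H_n$ be the event that none of
the $64$ $n$-cells in $Q_{8R_n}$ is bad and no edge of $E_n$ is longer than
$R_n$. By \eqref{eq:cover},
\[
  \P(\mathcal H_n^{\mathsf c})\le64q_n+\ell(8R_n)+C\big(p(R_n)+p(2R_n)+p(4R_n)\big),
\]
so $\liminf_n\P(\mathcal H_n)>0$.

Work on $\mathcal H_n$, and consider an edge $\{x,y\}$ with $x\in Q_{8R_n}$. If
it is longer than $R_{k_0}$, then $\Psi_n(x)=\Psi_n(y)$ by (B2) and
Lemma~\ref{lem:collapse}. For the remaining edges, the same holds if the
$k$-cell of $x$ is bad for some $k<n$. In any case, $\Phi_k$ fixes both
$\Psi_k(x)$ and $\Psi_k(y)$ unless the $k$-cell of $x$ is within distance $34$
of a bad $k$-cell, and it at most doubles their distance. Thus
\[
  |\Psi_n(x)-\Psi_n(y)|^2\le R_{k_0}^2\prod_{k=k_0}^{n-1}h_k(x),
\]
where $h_k(x)\in\{0,4,1\}$ is the factor in the definition of $w$ for the
$k$-cell of $x$. The product is constant on each $k_0$-cell, and its average
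over an $n$-cell $Q$ is $\bar w(Q)$. A $k_0$-cell that is not bad contains an
endpoint of at most $N$ edges of length at most $R_{k_0}$. Hence, by (B3),
\[
  \sum_{\{x,y\}\in E_n}|\Psi_n(x)-\Psi_n(y)|^2
  \le NR_n^2\sum_{n\text{-cells }Q\subset Q_{8R_n}}\bar w(Q)
  \le128N\sigma_nR_n^2.
\]
So $\mathcal H_n\subset\mathcal G_n(128N\sigma_n)$, and Lemma~\ref{lem:annuli}
proves recurrence.

If $\sum_j\eps_j<\infty$, then $(\sigma_n)$ is bounded and $\sum_nq_n<\infty$.
By \eqref{eq:cover} and Borel--Cantelli, almost surely for all large $j$ no
edge with length in $(2^j,2^{j+1}]$ has an endpoint in $Q_{2^{j+3}}$. Hence
$\mathcal H_n$ occurs for all large $n$, and the resistance bound follows from
\eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summable}]
By \eqref{eq:cover}, $\ell(2^j)\to0$. With $c_0=(\log2)/K$ we have
$K\sum_{j\le k}\eps_j\le\log k+O(1)$, so \eqref{eq:criterion} holds.
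\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
We have $\phi\equiv0$. An edge longer than $n$ has an endpoint of radius
greater than $n/2$. At intensity $\lambda$, this gives
$p(n)\le16\lambda n^2\P(\varrho>n/2)$, which is summable along $n=2^j$ because
$\E\varrho^2<\infty$.
\end{proof}

\subsection{The wheel graph}

Fix $M=2^{10}$. In this subsection, constants $C$ depend only on $\nu$, and
$k_0$ is sufficiently large in terms of $\nu$. Constants $C'$ may also depend
on $k_0$. Put
\[
  T_k=k^{1/30},\qquad r_k=R_k/T_k,
\]
so that $M/2\le r_k/r_{k-1}\le M$. Condition \eqref{eq:wheel} is then
equivalent to $\sum_ne^{-2\Lambda(r_n)}=\infty$. A disc has \emph{level}
$k\ge k_0$ if its radius lies in $(r_{k-1},r_k]$. Different levels are
independent. By \eqref{eq:tail},
\[
  a_k\coloneqq\Lambda(r_k)-\Lambda(r_{k-1})\le\frac Ck,\qquad
  m_k\coloneqq R_k^2\,\nu((r_{k-1},r_k])\le\frac{CT_k^2}k.
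\]
Here $m_k$ is the mean number of level-$k$ centres in a $k$-cell.

A disc $B(x,r)$ of level $k$ is \emph{isolated} if no other disc of level $k$
is centred in $B(x,R_k)$. We define two maps $\Theta_k^+$ and $\Theta_k^-$. For
each isolated disc of level $k$, let $s=r$ in the case of $\Theta_k^+$ and
$s=(1+1/T_k)r$ in the case of $\Theta_k^-$. Put $\tau=(2s/R_k)^2\le16/T_k^2$
and
\[
  \Theta_k^\pm(x+z)=x+z\,\frac{1\pm(1\wedge s^2/|z|^2)}{1\pm\tau}
  \qquad\text{for }|z|\le R_k/2.
\]
The discs $B(x,R_k/2)$ are disjoint, and we let $\Theta_k^\pm$ be the identity
outside them. Both maps are $3$-Lipschitz and move the points of $B(x,R_k/2)$
by at most $s$. We call $B(x,s)$ the \emph{core}, and write $U_k^\pm$ for the
union of the cores. The map $\Theta_k^-$ is constant on each core.

Write $\partial_\zeta F(z)=\lim_{t\downarrow0}(F(z+t\zeta)-F(z))/t$. All our
maps are Lipschitz and have such one-sided derivatives everywhere, so the chain
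rule applies to them.

\begin{lemma}\label{lem:dipole}
For all $z,\zeta\in\R^2$,
\[
  \E\big[|\partial_\zeta\Theta_k^\pm(z)|^2\,\1\{z\notin U_k^\pm\}\big]
  \le\big(1\mp2a_k+Ck^{-31/30}\big)|\zeta|^2.
\]
\end{lemma}

\begin{proof}
By Euclidean invariance, we may average over unit vectors $\zeta$. In complex
notation, the average of $|\partial_\zeta F|^2$ for a smooth map $F$ is
$|F_z|^2+|F_{\bar z}|^2$. On the annulus $s<|z|<R_k/2$ we have
$\Theta_k^\pm(x+z)=x+(z\pm s^2/\bar z)/(1\pm\tau)$, and
\[
  \int_{s<|z|<R_k/2}\frac{1+s^4/|z|^4}{(1\pm\tau)^2}\,dz
  =\frac{\pi s^2}\tau\cdot\frac{1\mp\tau}{1\pm\tau}
  =\pi(R_k/2)^2\mp\frac{2\pi s^2}{1\pm\tau}.
\]
A disc is isolated with probability $e^{-\pi m_k}$. By the Mecke formula, the
expectation for a unit vector therefore equals
\[
  1\mp e^{-\pi m_k}\int_{(r_{k-1},r_k]}\frac{2\pi s^2}{1\pm\tau}\,\nu(dr)
  =1\mp2a_k\big(1+O(1/T_k)\big).\qedhere
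\]
\end{proof}

In both halves of the proof we fix $y\in\R^2$ and a unit vector $\zeta$, and
study
\[
  W_k\coloneqq|\partial_\zeta\Psi_k(y)|^2.
\]
All bounds will be uniform in $y$ and $\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:wheel}, recurrence]
Assume \eqref{eq:wheel}. We use \eqref{eq:Psi} with $\Theta_k=\Theta_k^-$. Let
\[
  J_k=\{j:k_0\le j<k,\ R_j\ge R_k/T_k^3\}\subset[k/2,k).
\]
Call a $k$-cell \emph{active} if it is bad or contains a level-$k$ centre. A
$k$-cell is bad if it inherits, or if it contains the centre $x$ of a level-$k$
disc such that
\begin{enumerate}[label=(W\arabic*)]
\item the disc is not isolated, or
\item $B(x,R_k)$ meets an active $j$-cell for some $j\in J_k$.
\end{enumerate}
By induction, the badness of a $k$-cell $Q$ depends only on discs of level at
most $k$ centred in $Q^+$. Likewise, $W_k$ depends only on discs of level below
$k$ centred in $B(y,R_k)$. Also, $W_{k+1}\le36W_k\le MW_k$.

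\emph{Bad cells are negligible.} Let $\sigma_k$ now denote the supremum of
$\E W_j$ over $j\le k$, $y$ and $\zeta$. Let $\beta_k$ be the smallest number
such that
\[
  \P(Q\text{ is bad})\le\beta_k
  \quad\text{and}\quad
  \E\big[W_k\1\{Q\text{ is bad}\}\big]\le\beta_k\sigma_k
\]
for all $k$-cells $Q$ and all $y,\zeta$. We bound the contributions of the
three causes of badness to $\beta_k$.

For inheritance, let $Q_1,Q_2$ be $(k-1)$-cells at distance at least $9$. The
squares $Q_1^+$ and $Q_2^+$ are disjoint, and one of them, say $Q_2^+$, misses
$B(y,R_{k-1})$. The badness of $Q_2$ is then independent of the pair formed by
$W_{k-1}$ and the badness of $Q_1$. By \eqref{eq:pairs}, inheritance
contributes at most $C\beta_{k-1}^2$.

Cause (W1) is independent of $W_k$ and contributes at most $\pi m_k^2$.

Cause (W2) requires a level-$k$ centre in $Q$. This has probability at most
$m_k$, independently of the lower levels. It also requires that, for some
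$j\in J_k$, one of $9M^{2(k-j)}$ fixed $j$-cells $Q'$ is active. For each of
them,
\[
  \P(Q'\text{ is active})\le m_j+\beta_j,\qquad
  \E\big[W_k\1\{Q'\text{ is active}\}\big]\le M^{k-j}(m_j+\beta_j)\sigma_k.
\]

Since $\sum_{j\in J_k}M^{3(k-j)}\le2T_k^9$, we conclude that
\[
  \beta_k\le C\beta_{k-1}^2+\pi m_k^2+CT_k^9m_k\max_{j\in J_k}(m_j+\beta_j),
\]
where only the middle term is present for $k=k_0$. If $\beta_j\le j^{-3/2}$ for
all $j<k$, the right-hand side is at most
$CT_k^{13}k^{-2}=Ck^{-47/30}\le k^{-3/2}$. Hence $\beta_k\le k^{-3/2}$ for all
$k\ge k_0$.

The map $\Phi_k$ is the identity near $\Theta_k(\Psi_k(y))$ unless one of a
bounded number of $k$-cells near $y$ is bad. We apply Lemma~\ref{lem:dipole}
conditionally on the levels below $k$. Its indicator may be omitted, since
$\Theta_k^-$ is constant on the cores and a fixed point almost surely avoids
their boundaries. This gives
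\[
  \E W_{k+1}\le\big(1+2a_k+Ck^{-31/30}\big)\E W_k+C\beta_k\sigma_k.
\]
It follows that $\sigma_n\le Ce^{2\Lambda(r_n)}$, so $\sum_n1/\sigma_n=\infty$.

\emph{The energy.} Let $\mathcal H_n$ be the event that no $n$-cell in
$Q_{10R_n}$ is bad and no spoke of level at least $n$ belongs to $E_n$. Then
\[
  \P(\mathcal H_n^{\mathsf c})
  \le100\beta_n+C\int_{(r_{n-1},\infty)}(R_n^2+R_nr)\,\nu(dr)
  \le\frac{CT_n^2}n\longrightarrow0.
\]
On $\mathcal H_n$, consider a spoke in $E_n$ of a disc $D=B(x,r)$ of level
$k<n$. We claim that $\Psi_n$ identifies its endpoints. If the $k$-cell of $x$
is bad, this is Lemma~\ref{lem:collapse}. Otherwise $D$ is isolated, and, as
(W2) fails, the maps $\Theta_j$ and $\Phi_j$ with $j\in J_k$ are the identity
on $B(x,R_k/2)$. The earlier maps move points by a total of at most
$34R_k/T_k^3$. This is at most $r/T_k$, because $r\ge R_k/(MT_k)$ and $k_0$ is
large. Thus $\Psi_k(D)$ lies in the core of $D$, on which $\Theta_k$ is
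constant. This proves the claim.

The other edges of $E_n$ are lattice edges and spokes of discs of radius at
most $r_{k_0-1}$. They have length at most $R_{k_0}$ and are independent of
$\Psi_n$, and their expected number is at most $CR_n^2$. Integrating along a
segment gives $\E|\Psi_n(x)-\Psi_n(x')|^2\le|x-x'|^2\sigma_n$ for fixed $x,x'$.
By Markov's inequality, $\P(\mathcal G_n(C'\sigma_n))\ge1/2$ for a suitable
$C'$ and all large $n$. Lemma~\ref{lem:annuli} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheel}, transience]
Assume that \eqref{eq:wheel} fails. We now use \eqref{eq:Psi} with
$\Theta_k=\Theta_k^+$ and no bad cells. Then $|\Psi_n(y)-y|\le2r_{n-1}$ and
$W_{n+1}\le9W_n$. We first bound the energy of $\Psi_n$ outside a suitable
family of discs. We then use an angle function to define a flow on $\Z^2$,
which we divert through the hubs of these discs.

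\emph{The energy outside the discs.} An isolated disc of level $k<n$ is
\emph{$n$-clean} if it meets the boundary circle of no isolated disc with level
in $(k,n)$. A disc \emph{covers} $y$ if it contains $B(y,1)$. Let $I_n$ be the
indicator that no $n$-clean disc covers $y$, and put
\[
  X_n=\begin{cases}
    1+|\Psi_n(y)-y|&\text{if }I_n=1,\\
    \text{the diameter of the smallest $n$-clean disc covering $y$}&\text{if }I_n=0.
  \end{cases}
\]
Then $X_n\le r_n$. The variables $W_n,I_n,X_n$ are measurable with respect to
the $\sigma$-field $\mathcal F_n$ generated by the levels below $n$. Set
\[
  \alpha_n=\E[W_nI_n],\qquad\chi_n=\E[W_nX_n]/r_n.
\]
Let $\mathcal N_n$ be the event that the boundary circle of some level-$n$ disc
meets $B(y,X_n)$. Then
\begin{equation}\label{eq:circle}
  \P(\mathcal N_n\mid\mathcal F_n)\le4\pi r_nX_n\,\nu((r_{n-1},r_n])
  \le\frac{CX_n}{nr_n}.
\end{equation}

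Suppose that $\mathcal N_n$ fails. If $I_n=0$, then the smallest $n$-clean disc
covering $y$ lies in $B(y,X_n)$ and is therefore $(n+1)$-clean. In this case
$I_{n+1}=0$ and $X_{n+1}=X_n$. If $I_n=1$ and $\Psi_n(y)\in U_n^+$, then the
isolated level-$n$ disc containing $\Psi_n(y)$ contains all of $B(y,X_n)$, so
again $I_{n+1}=0$. Thus, in general,
\[
  I_{n+1}\le I_n\1\{\Psi_n(y)\notin U_n^+\}+\1_{\mathcal N_n}.
\]
By Lemma~\ref{lem:dipole} and \eqref{eq:circle},
\begin{equation}\label{eq:alpha}
  \alpha_{n+1}\le\big(1-2a_n+Cn^{-31/30}\big)\alpha_n+\frac Cn\chi_n.
\end{equation}

If $I_n=1$ and $B(y,R_n)$ contains no level-$n$ centre, then $I_{n+1}=1$ and
$\Psi_{n+1}(y)=\Psi_n(y)$, so that $X_{n+1}=X_n$. Hence
$\P(X_{n+1}\ne X_n\mid\mathcal F_n)\le\pi m_nI_n+CX_n/(nr_n)$. Since
$X_{n+1}\le r_{n+1}$, we obtain
\begin{equation}\label{eq:chi}
  \chi_{n+1}\le\Big(\frac{9r_n}{r_{n+1}}+\frac Cn\Big)\chi_n+Cm_n\alpha_n
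  \le\frac14\chi_n+Cn^{-14/15}\alpha_n.
\end{equation}
Put $\omega_n=\alpha_n+n^{-3/4}\chi_n$. As $k_0$ is large, \eqref{eq:alpha} and
\eqref{eq:chi} give $\omega_{n+1}\le(1-2a_n+Cn^{-31/30})\omega_n$. Since
$\omega_{k_0}\le2$, it follows that
\begin{equation}\label{eq:omega}
  \omega_n\le C'e^{-2\Lambda(r_{n-1})},\qquad\text{and hence}\qquad
  \sum_n\omega_n<\infty.
\end{equation}

\emph{A flow on the lattice.} An isolated disc $B(x,r)$ of level $k$ is
\emph{remote} if $|x|\ge R_{k+1}$. A remote disc is \emph{clean} if it meets
the boundary circle of no remote disc of higher level. Define
$\widetilde\Theta_k$ like $\Theta_k^+$, but using only remote discs, and let
\[
  \widetilde\Psi=\lim_{n\to\infty}\widetilde\Theta_n\circ\dots\circ\widetilde\Theta_{k_0}.
\]
The sequence is eventually constant on bounded sets, and $\widetilde\Psi$ is
the identity on $B(0,2R_{k_0})$.

Let $2R_n\le|y|<2R_{n+1}$ with $n\ge k_0$. The non-remote discs of level below
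$n$ act only within $B(0,R_n+R_{n-1})$. The remote discs of level above $n$ act
only outside $B(0,R_{n+2}/2)$. Thus
$\widetilde\Psi=\widetilde\Theta_n\circ\Psi_n$ near $y$. In particular,
$|\widetilde\Psi(y)-y|\le|y|/2$ and
$|\partial_\zeta\widetilde\Psi(y)|^2\le9W_n$. If $I_n=0$ and $\mathcal N_n$
fails, then the smallest $n$-clean disc covering $y$ is remote and clean.
Therefore
\begin{equation}\label{eq:outside}
  \E\big[|\partial_\zeta\widetilde\Psi(y)|^2\,\1\{\text{no clean disc covers }y\}\big]
  \le9\alpha_n+\frac Cn\chi_n\le C\omega_n.
\end{equation}

For a directed lattice edge $e$, let $e^*$ be the segment obtained by rotating
$e$ anticlockwise by a right angle about its midpoint. Let $2\pi\theta(e)$ be
the increment of $\arg\widetilde\Psi$ along $e^*$. The net flow of $\theta$ out
of a site $v$ is the winding number of $\widetilde\Psi(\partial Q_1(v))$ about
$0$. Since $|\widetilde\Psi(y)-y|\le|y|/2$ everywhere, this equals the winding
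number of $\partial Q_1(v)$. So $\theta$ is a unit flow from $0$ to infinity.
By Cauchy--Schwarz,
\[
  \theta(e)^2\le\int_{e^*}|y|^{-2}\,|\partial_\zeta\widetilde\Psi(y)|^2\,dy,
\]
where $\zeta$ is the direction of $e^*$.

Call $e$ \emph{outer} if no clean disc contains both its endpoints. In that
case no point of $e^*$ is covered by a clean disc. The integral of $|y|^{-2}$
over all dual edges, restricted to $2R_n\le|y|<2R_{n+1}$, is bounded in $n$.
Hence \eqref{eq:omega} and \eqref{eq:outside} give
\begin{equation}\label{eq:outer}
  \E\sum_{e\text{ outer}}\theta(e)^2\le C'+C\sum_n\omega_n<\infty.
\end{equation}

\emph{Diverting the flow.} Any two clean discs are nested or disjoint. Each
point lies in finitely many of them, and $0$ lies in none. The maximal clean
discs are therefore disjoint, and every lattice edge that is not outer lies in
one of them.

For each maximal clean disc $D$, remove the flow from the lattice edges inside
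$D$. Let each site $v\in D$ send to the hub of $D$ the net amount that it
previously sent along these edges. This amount equals the net inflow at $v$
along outer edges. It vanishes unless $v$ has a lattice neighbour outside $D$,
and in that case the required spoke exists. By antisymmetry, the amounts sent
to the hub sum to zero. We thus obtain a unit flow from $0$ to infinity on the
wheel graph. The squared flow on the spoke at $v$ is at most
$4\sum_{e\ni v,\ e\text{ outer}}\theta(e)^2$. By \eqref{eq:outer}, the new flow
has finite energy almost surely.
\end{proof}

\subsection{Optimality of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Put $S_j=1+t_1+\dots+t_j$. The vertices are the sites of $\Z^2$ and, for each
$j\ge1$, an independent Poisson process of hubs of type $j$ with intensity
$t_j4^{-j}/48$. A hub of type $j$ is joined to each site at a distance in
$(2^j,2^{j+1}]$ independently with probability $S_j^{-2}$. Then $\phi\equiv0$,
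and the degree intensity is at most $C\sum_jt_jS_j^{-2}\le C$. The event
$L(2^{i+2},2^i)$ requires a hub of type $i$, $i+1$ or $i+2$ in $Q_{2^{i+2}}$,
so $p(2^i)\le t_i$.

Let $H_j$ be the event that some hub of type $j$ lies in
$\{\frac542^j<|x|<\frac742^j\}$. These events are independent, and
$\P(H_j)\ge t_j/C$. Almost surely infinitely many occur, say those with indices
$j_1<j_2<\dots$. By the strong law of large numbers for independent events,
$S_{j_n}\le Cn$ for large $n$. Choose a hub $x_n$ witnessing $H_{j_n}$.

Since $j_n\ge n$, each site $y$ with $2^{n-3}<|y|\le2^{n-2}$ is at an
admissible distance from both $x_n$ and $x_{n+1}$. Given the hubs, the number
of common neighbours of $x_n$ and $x_{n+1}$ among these sites is binomial, with
mean at least $4^n/(Cn^4)$ for large $n$. By Chebyshev's inequality and
Borel--Cantelli, it is eventually at least $2^n$. Send a unit flow from $x_n$
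to $x_{n+1}$, split evenly between these common neighbours. Different $n$ use
different edges, and the $n$-th step has energy at most $2^{1-n}$. Concatenating
these steps for all large $n$ proves transience.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\nu$ give mass $\frac c{2\pi}t_{j+3}4^{-j}$ to the radius $2^j$, for each
$j\ge1$. Then \eqref{eq:tail} holds, and
$2\Lambda(2^k)=c\sum_{j\le k}t_j+O(1)$. By Theorem~\ref{thm:wheel}, the wheel
graph is transient. Moreover, $p(2^i)\le16\cdot4^i\nu((2^i,\infty))\le t_i$ if
$c$ is small. This proves (i).

For (ii) put $\gamma=2/3$, and for (iii) put $\gamma=0$. We modify the wheel of
each disc $B(x,r)$ as follows. Move its hub to $x+(r,0)$. Replace each spoke by
$h=\lceil r^{1-\gamma}\rceil$ internally disjoint paths of $h$ edges each. Such
a bundle has resistance one, so the graph remains transient. To place a path,
take a shortest arc of the circle from the hub to the radial projection of the
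lattice endpoint, and divide it into $h$ equal parts. Put the inner vertices at
the division points, each displaced by an independent uniform vector in
$B(0,1)$.

All vertices of the modified wheel lie within distance $1$ of its circle, and
its edges have length at most $6r^\gamma$. For a square $Q$ of side $m\ge1$,
the centres of the circles of radius $r$ that come within distance $1$ of $Q$
form a set of area at most $C(m^2+mr)$. Only those discs affect $G[Q]$. Since
$\int r\,\nu(dr)<\infty$, the graph is locally finite.

Let $m=2^i\ge16$ and $|z|>2m$. The squares $Q_m$ and $Q_m(z)$ are more than
$m/2$ apart, so a circle within distance $1$ of both has radius at least $m/8$.
The probability that such a circle exists is at most
\[
  Cc\sum_{j\ge i-3}2^{i+j}\,t_{j+3}4^{-j}\le Cc\,t_i,
\]
with $C$ universal. After deleting these discs, the graphs induced on the two
squares are independent. Hence $\phi(2^i)\le3Cc\,t_i\le t_i$ if $c$ is small.
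For $\gamma=0$ the edge lengths are bounded, which proves (iii).

For $\gamma=2/3$, a modified wheel has at most $Crh^2\le Cr^{5/3}$ edges. This
is $\nu$-integrable, so the degree intensity is finite. The event $L(m,n)$ is
empty unless $m\ge n/2$, and it requires a disc with $r>(n/6)^{3/2}$.
Therefore, for large $n$ and $m\ge n/2$,
\[
  \P(L(m,n))\le C\int_{r>(n/6)^{3/2}}(m^2+mr)\,\nu(dr)
  \le C\big(m^2n^{-3}+mn^{-3/2}\big)\le Cm^2n^{-5/2}.
\]
This is $\mathrm{PL}_{-5/2}$, and by \eqref{eq:cover} it implies $\ell(n)\to0$.
This proves (ii).
\end{proof}

\end{document}
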